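\documentclass[11pt,a4paper,leqno]{article}
\usepackage{a4wide}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{defin}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}

\newenvironment{proof}{\medskip\par\noindent{\bf Proof}}{\hfill $\Box$
\medskip\par}
\begin{document}
\title{A direct proof of parametric Gevrey asymptotics\\ for some nonlinear initial value Cauchy problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\thispagestyle{empty}
{ \small \begin{center}
{\bf Abstract}
\end{center}
We give a short proof of a theorem of Lastra and Malek on a nonlinear Cauchy problem with a complex perturbation
parameter $\epsilon$. The theorem provides holomorphic solutions, in the form of Laplace and inverse Fourier transforms,
on sectors which cover a punctured neighborhood of $\epsilon=0$, and states that they are the $k$-sums of one formal power
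series in $\epsilon$. We take the Borel transform of the time derivative of the unknown, without rescaling time. It solves a
convolution equation which is regular at $\epsilon=0$, and one convolution inequality suffices to solve that equation. The
Gevrey expansion is then the Laplace transform of a Taylor series in $\epsilon$. The Ramis-Sibuya theorem is not used, and the
exponential flatness of the differences of solutions comes as a consequence. The smallness assumptions of the original
statement turn out to be unnecessary.\medskip

}
\bigskip

\section{Introduction}

The subject of this paper is the nonlinear Cauchy problem
\begin{multline}
Q(\partial_{z})\partial_{t}u = (Q_{1}(\partial_{z})u)(Q_{2}(\partial_{z})u)
+ \sum_{l=1}^{D} \epsilon^{\Delta_{l}}t^{d_l}\partial_{t}^{\delta_l}R_{l}(\partial_{z})u\\
+ c_{0}(t,z,\epsilon)R_{0}(\partial_{z})u + f(t,z,\epsilon), \qquad u(0,z,\epsilon) \equiv 0, \label{main}
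\end{multline}
for an unknown $u(t,z,\epsilon)$. Here $Q,Q_{1},Q_{2},R_{0},\ldots,R_{D}$ are polynomials, $\epsilon$ is a complex
parameter, and $z$ lies in a strip $H_{\beta} = \{ z \in \mathbb{C} : |\mathrm{Im}(z)|<\beta \}$. The functions $c_{0}$ and $f$ are
convergent power series in $\epsilon t$ whose coefficients are inverse Fourier transforms of exponentially decaying functions. An
integer $k \geq 1$ is attached to the equation by the relation $d_{D}=(k+1)(\delta_{D}-1)$.

A. Lastra and S. Malek \cite{lama} constructed sectorial solutions $u_{p}$ of (\ref{main}) and proved that they share a Gevrey
asymptotic expansion of order $1/k$ in $\epsilon$. They pass to the variable $T=\epsilon t$, which makes the equation singular
at $\epsilon=0$. For each $\epsilon \neq 0$ they solve the Borel transformed equation in a Banach space depending on $\epsilon$,
by means of weighted estimates for several families of integral operators. They then bound $u_{p+1}-u_{p}$ by deforming
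contours, and obtain the expansion from the Ramis-Sibuya theorem. The later extensions \cite{lama2}, \cite{lama3} follow the same
general scheme.

Our purpose is to prove Theorems 1 and 2 of \cite{lama} by a more direct route. (Numbered statements of \cite{lama} refer to
its arXiv version of March 2014.)\medskip

\noindent {\bf Main results} {\it Let a good covering $\{ \mathcal{E}_{p} \}_{0 \leq p \leq \varsigma-1}$ and a sector $\mathcal{T}$ be as in
Definition \ref{def_cov}, and assume the conditions (\ref{hyp_exp})--(\ref{hyp_roots}), which follow from the hypotheses of \cite{lama}.

By Theorem \ref{theo1}, there is $h'>0$ such that (\ref{main}) has a bounded holomorphic solution $u_{p}$ on
$(\mathcal{T} \cap D(0,h')) \times H_{\beta} \times \mathcal{E}_{p}$ for every $p$. These solutions are Laplace-Fourier transforms of one
function $\omega(\tau,m,\epsilon)$, which has exponential growth of order $k$ in $\tau/\epsilon$ and exponential decay in $m$. Under the
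hypotheses of \cite{lama}, the whole sector $\mathcal{T}$ is allowed once the radius of the covering and the constant term of $c_{0}$ are
small.

By Theorem \ref{theo2}, the functions $u_{p}$ are the $k$-sums on $\mathcal{E}_{p}$ of a common formal solution
$\hat{u} = \sum_{n \geq 0} h_{n}(t,z)\epsilon^{n}/n!$ of (\ref{main}), and the differences $u_{p+1}-u_{p}$ are exponentially flat of order $k$.}\medskip

The proof rests on three observations. First, if the unknown is $\partial_{t}u$ and the Borel transform is taken in $t$ itself, then no
negative power of $\epsilon$ occurs. The principal part becomes multiplication by a polynomial in $\epsilon\sigma$, where $\sigma$ is the
Borel variable, and every other term in the unknown contains a positive power of $t$. Second, one can take as norm the Laplace transform of the
maximum modulus. The product rule for Laplace transforms then gives the only estimate for Borel convolutions that is needed, and
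multiplication by $t^{n}$ becomes an operator of norm $O(\lambda^{n})$, where $\lambda$ is a parameter at our disposal. Third, for fixed
$\sigma$ the resulting solution is holomorphic in $\epsilon$ on a full disc, whose radius is of order $1/|\sigma|$. Its Taylor remainder of
order $n$ thus carries a factor $|\epsilon\sigma|^{n}$, and the Laplace integral turns $|\sigma|^{n}$ into $\Gamma(1+n/k)$.

Several ingredients come from earlier work. We keep from \cite{lama} the Laplace-Fourier form of the solutions, the condition
(\ref{hyp_roots}), the space $E$ (which originates with O. Costin and S. Tanveer \cite{cota}) and the identity (\ref{expand}) (taken there from
H. Tahara and H. Yamazawa \cite{taya}). Solving a nonlinear equation through its convolution equation is classical, see B. Braaksma \cite{br}.
Our norm is a variant of the exponentially weighted $L^{1}$ norms of O. Costin \cite{co}, \cite{co2}, who also obtains contractions by
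strengthening the weight. Closest to our treatment of the parameter is the theory of summability in a monomial, developed for first order
systems by W. Balser and J. Mozo-Fern\'{a}ndez \cite{bamo}, by M. Canalis-Durand, J. Mozo-Fern\'{a}ndez and R. Sch\"{a}fke \cite{camosc}, and in
\cite{carmo}, \cite{car}. In particular, S. Carrillo and J. Mozo-Fern\'{a}ndez \cite{carmo} work on Borel domains defined by a monomial, and derive
Gevrey asymptotics by integrating a global remainder estimate, as in Watson's classical argument. For recent results on linear singular
perturbation problems, see \cite{ksmi}. The estimates below are proved from scratch and depend on none of these papers.\medskip

\noindent The paper is arranged as follows.\\
In Section 2, we introduce the Banach space and bound three operations on it.\\
In Section 3, we see how the Laplace-Fourier transform acts on these operations.\\
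In Section 4, we state the assumptions on (\ref{main}) and solve the associated convolution equation.\\
In Section 5, we obtain the actual solutions (Theorem \ref{theo1}).\\
In Section 6, we prove their Gevrey expansion and the flatness of their differences (Theorem \ref{theo2}).

\section{A Banach space of functions with exponential growth and decay}

We write $D(0,r)$ for the open disc of center $0$ and radius $r$. Fix an integer $k \geq 1$ and real numbers
$\beta,\rho,\epsilon_{0}>0$, $\mu>1$. Let $E$ be the Banach space of continuous functions $\varphi : \mathbb{R} \to \mathbb{C}$ such that
$$ \|\varphi\|_{E} = \sup_{m \in \mathbb{R}} (1+|m|)^{\mu}e^{\beta|m|}|\varphi(m)| < \infty . $$
Set $(\varphi_{1} \ast \varphi_{2})(m) = (2\pi)^{-1/2}\int_{\mathbb{R}} \varphi_{1}(m-m_{1})\varphi_{2}(m_{1})\,dm_{1}$. We have
$|m| \leq |m-m_{1}|+|m_{1}|$ and $(1+|m|)^{\mu} \leq 2^{\mu}((1+|m-m_{1}|)^{\mu}+(1+|m_{1}|)^{\mu})$. Since $(1+|m|)^{-\mu}$ is integrable,
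there is a constant $C_{\mu} \geq 1$ with
\begin{equation}
\|\varphi_{1} \ast \varphi_{2}\|_{E} \leq C_{\mu}\|\varphi_{1}\|_{E}\|\varphi_{2}\|_{E}. \label{E_alg}
\end{equation}

Consider unbounded sectors $S_{p} = \{ \tau \neq 0 : |\arg(\tau) - \mathfrak{d}_{p}| < \kappa_{p} \}$, $0 \leq p \leq \varsigma-1$, and put
$$ \Omega = D(0,\rho) \cup S_{0} \cup \cdots \cup S_{\varsigma-1}, \qquad
W = \{ (\sigma,\epsilon) \in \mathbb{C} \times D(0,\epsilon_{0}) : \epsilon\sigma \in \Omega \}. $$
The set $W$ is open and is stable under $\sigma \mapsto s\sigma$ for $0 \leq s \leq 1$. It contains every point with $|\epsilon|<\epsilon_{0}$ and
$|\epsilon\sigma|<\rho$. In particular it contains $\mathbb{C} \times \{0\}$.

\begin{defin} Let $\lambda>0$. For a holomorphic function $w : W \to E$, set
$$ M_{w}(r) = \sup_{(\sigma,\epsilon) \in W,\ |\sigma| \leq r} \|w(\sigma,\epsilon)\|_{E}, \qquad
\|w\|_{\lambda} = k\int_{0}^{\infty} M_{w}(r)e^{-(r/\lambda)^{k}}\frac{dr}{r}. $$
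We call $X_{\lambda}$ the space of those $w$ for which $\|w\|_{\lambda}$ is finite.
\end{defin}
The same notation serves for scalar valued functions. For $n \geq 1$, the monomial $e_{n}(\sigma) = \sigma^{n}/\Gamma(n/k)$ satisfies
$\|e_{n}\|_{\lambda} = \lambda^{n}$.

\begin{lemma} \label{lem_point} The space $X_{\lambda}$ is complete. With $\nu = (3/\lambda)^{k}$, there is a constant $C>0$ such that
\begin{equation}
M_{w}(r) \leq C\|w\|_{\lambda}\,\frac{r}{1+r^{2k}}\,e^{\nu r^{k}} \label{pointwise}
\end{equation}
for all $w \in X_{\lambda}$ and $r \geq 0$.
\end{lemma}
\begin{proof} The function $M_{w}$ is nondecreasing. Restricting the integral to $[r,2r]$, we get
$k\log(2)M_{w}(r) \leq \|w\|_{\lambda}e^{(2r/\lambda)^{k}}$. This gives (\ref{pointwise}) for $r \geq r_{0} := \rho/\epsilon_{0}$. Moreover
$w(0,\epsilon)=0$, because $dr/r$ is not integrable at $0$. The Schwarz lemma on $D(0,r_{0})$ yields $M_{w}(r) \leq M_{w}(r_{0})r/r_{0}$ for
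$r<r_{0}$, and (\ref{pointwise}) follows.

By (\ref{pointwise}), a Cauchy sequence $(w_{n})$ converges uniformly on each set $W \cap \{|\sigma| \leq r\}$ to a holomorphic function $w$.
Fatou's lemma gives $\|w-w_{n}\|_{\lambda} \leq \liminf_{j}\|w_{j}-w_{n}\|_{\lambda}$, which tends to $0$.
\end{proof}

For $v,w \in X_{\lambda}$, define
$$ (v \star w)(\sigma,\epsilon) = \int_{0}^{1} v(s^{1/k}\sigma,\epsilon) \ast w((1-s)^{1/k}\sigma,\epsilon)\frac{ds}{s(1-s)}, \qquad
(Aw)(\sigma,\epsilon) = \int_{0}^{1} w(s\sigma,\epsilon)\,ds. $$
We also allow $v$ to be scalar valued, in which case $\ast$ stands for multiplication by a scalar, and we put $Jw = e_{1} \star Aw$.
By (\ref{pointwise}), the first integrand is $O(s^{1/k-1}(1-s)^{1/k-1})$ locally uniformly on $W$. Hence all these functions are holomorphic
on $W$.

\begin{prop} \label{prop_op} Let $v,w \in X_{\lambda}$, where $v$ may also be scalar valued.\\
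{\bf i)} We have $\|v \star w\|_{\lambda} \leq C_{\mu}\|v\|_{\lambda}\|w\|_{\lambda}$.\\
{\bf ii)} We have $\|Aw\|_{\lambda} \leq \|w\|_{\lambda}$ and $\|Jw\|_{\lambda} \leq C_{\mu}\lambda\|w\|_{\lambda}$.\\
{\bf iii)} If $a(\tau,m)$ is bounded and continuous on $\Omega \times \mathbb{R}$ and holomorphic in $\tau$, then multiplication by
$a(\epsilon\sigma,m)$ is an operator on $X_{\lambda}$ of norm at most $\sup|a|$.
\end{prop}
\begin{proof} The substitution $r_{1}=s^{1/k}r$, $r_{2}=(1-s)^{1/k}r$ in a double integral gives
\begin{multline}
\Big( k\int_{0}^{\infty} b_{1}(r_{1})e^{-yr_{1}^{k}}\frac{dr_{1}}{r_{1}} \Big)
\Big( k\int_{0}^{\infty} b_{2}(r_{2})e^{-yr_{2}^{k}}\frac{dr_{2}}{r_{2}} \Big)\\
= k\int_{0}^{\infty} \Big( \int_{0}^{1} b_{1}(s^{1/k}r)\,b_{2}((1-s)^{1/k}r)\frac{ds}{s(1-s)} \Big) e^{-yr^{k}}\frac{dr}{r} \label{product}
\end{multline}
whenever the two integrals on the left converge absolutely. Take $b_{1}=M_{v}$, $b_{2}=M_{w}$ and $y=\lambda^{-k}$. By (\ref{E_alg}),
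$M_{v \star w}(r)$ is at most $C_{\mu}$ times the inner integral on the right. This proves i). Part ii) follows from $M_{Aw} \leq M_{w}$ and i).
For iii), Cauchy's estimates show that $\tau \mapsto a(\tau,\cdot)$ is holomorphic with values in the space of bounded continuous functions
on $\mathbb{R}$. So the product is holomorphic with values in $E$, and the bound is clear.
\end{proof}

\section{Laplace and Fourier transforms}

For $\varphi \in E$, the function $\mathcal{F}^{-1}(\varphi)(z) = (2\pi)^{-1/2}\int_{\mathbb{R}}\varphi(m)e^{izm}dm$ is holomorphic on $H_{\beta}$.
Since $\mu>1$, it is bounded there by a constant times $\|\varphi\|_{E}$. By Fubini's theorem,
$\mathcal{F}^{-1}(\varphi_{1} \ast \varphi_{2}) = \mathcal{F}^{-1}(\varphi_{1})\mathcal{F}^{-1}(\varphi_{2})$.

\begin{defin} \label{def_cov} A good covering is a family $\{ \mathcal{E}_{p} \}_{0 \leq p \leq \varsigma-1}$ of open sectors with vertex $0$, radius
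$\epsilon_{0}$ and opening larger than $\pi/k$, which cover a punctured neighborhood of $0$, such that $\mathcal{E}_{p}$ meets $\mathcal{E}_{p+1}$
(indices are taken modulo $\varsigma$) and no three of them meet. A bounded open sector $\mathcal{T}$ with vertex $0$ and the sectors $S_{p}$ are
associated to this covering if there is $\theta \in (\pi/k,2\pi)$ such that, for every $p$,
\begin{equation}
\theta < \frac{\pi}{k}+2\kappa_{p} \qquad \mbox{and} \qquad |\arg(\epsilon t) - \mathfrak{d}_{p}| < \frac{\theta}{2}
\quad \mbox{for all } t \in \mathcal{T},\ \epsilon \in \mathcal{E}_{p}. \label{assoc}
\end{equation}
\end{defin}
Such sectors are fixed from now on. Choose $\alpha \in (0,\pi/(2k))$ with $\theta/2<\alpha+\kappa_{p}$ for all $p$, and set
\begin{equation}
h' = \Big( \frac{\cos(k\alpha)}{3\nu} \Big)^{1/k} = \frac{\lambda}{3}\Big( \frac{\cos(k\alpha)}{3} \Big)^{1/k}, \qquad
\mathcal{T}' = \mathcal{T} \cap D(0,h'). \label{def_h}
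\end{equation}
Then
\begin{equation}
|e^{-(\sigma/t)^{k}}| \leq e^{-3\nu|\sigma|^{k}} \qquad \mbox{if } 0<|t|<h' \mbox{ and } |\arg(\sigma/t)|<\alpha. \label{kernel}
\end{equation}
For $t \in \mathcal{T}'$ and $\epsilon \in \mathcal{E}_{p}$, the angles $\phi \in (-\alpha,\alpha)$ with
$|\arg(\epsilon t)+\phi-\mathfrak{d}_{p}|<\kappa_{p}$ form a nonempty open interval. Take one of them and let $L=\mathbb{R}_{+}te^{i\phi}$.
On this halfline $\epsilon\sigma$ lies in $S_{p}$, so for $w \in X_{\lambda}$ we may define
\begin{equation}
(\mathcal{L}_{p}w)(t,z,\epsilon) = \frac{k}{(2\pi)^{1/2}}\int_{\mathbb{R}}\int_{L} w(\sigma,\epsilon)(m)\,e^{-(\sigma/t)^{k}}e^{izm}\frac{d\sigma}{\sigma}\,dm.
\label{def_L}
\end{equation}
By (\ref{pointwise}) and (\ref{kernel}), the integral converges absolutely, and by Cauchy's theorem it does not depend on $\phi$. The same halfline
can be used for all nearby $(t,\epsilon)$. Hence $\mathcal{L}_{p}$ is a bounded linear map from $X_{\lambda}$ into the space of bounded holomorphic
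functions on $\mathcal{T}' \times H_{\beta} \times \mathcal{E}_{p}$. It commutes with multiplication by $\epsilon$. We write
$\vartheta = t^{k+1}\partial_{t}$.

\begin{prop} \label{prop_L} Let $v,w \in X_{\lambda}$, let $n \geq 1$, and let $\varphi : D(0,\epsilon_{0}) \to E$ be bounded and holomorphic.\\
{\bf i)} We have $\mathcal{L}_{p}(\varphi e_{n}) = t^{n}\mathcal{F}^{-1}(\varphi)$, \ $\mathcal{L}_{p}(e_{n} \star w) = t^{n}\mathcal{L}_{p}w$ \ and \
$\mathcal{L}_{p}(v \star w) = (\mathcal{L}_{p}v)(\mathcal{L}_{p}w)$.\\
{\bf ii)} We have $\mathcal{L}_{p}(Jw) = t\,\mathcal{L}_{p}(Aw) = \int_{0}^{t}(\mathcal{L}_{p}w)(t',z,\epsilon)\,dt'$.\\
{\bf iii)} For a polynomial $R$ and $j \geq 0$, the function $R(\partial_{z})(\epsilon^{k}\vartheta)^{j}\mathcal{L}_{p}w$ is obtained by inserting the
factor $R(im)(k(\epsilon\sigma)^{k})^{j}$ in the integral (\ref{def_L}).
\end{prop}
\begin{proof} Euler's integral gives $k\int_{L}e_{n}(\sigma)e^{-(\sigma/t)^{k}}d\sigma/\sigma = t^{n}$. Together with (\ref{product}), applied along
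$L=\mathbb{R}_{+}e^{i\gamma}$ with $y=(e^{i\gamma}/t)^{k}$, this proves i). Fubini's theorem and the substitution $\sigma'=s\sigma$ give
$\mathcal{L}_{p}(Aw)(t,z,\epsilon) = \int_{0}^{1}(\mathcal{L}_{p}w)(st,z,\epsilon)\,ds$, and ii) follows. For iii), note that
$\vartheta e^{-(\sigma/t)^{k}} = k\sigma^{k}e^{-(\sigma/t)^{k}}$ and differentiate under the integral sign. Polynomial factors in $\sigma$ and $m$ are
absorbed by $e^{-2\nu|\sigma|^{k}}$ and $e^{-(\beta-|\mathrm{Im}(z)|)|m|}$.
\end{proof}

\section{A convolution equation which is regular in the parameter}

We now list the assumptions on (\ref{main}). Let $D \geq 2$ and put $N=\delta_{D}-1$. The nonnegative integers $d_{l},\delta_{l},\Delta_{l}$ satisfy
\begin{equation}
\begin{gathered}
1=\delta_{1}<\cdots<\delta_{D}, \qquad d_{D}=(k+1)N, \qquad \Delta_{D}=kN,\\
d_{l}>(k+1)(\delta_{l}-1), \qquad \Delta_{l} \geq k(\delta_{l}-1) \qquad (1 \leq l \leq D-1).
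\end{gathered} \label{hyp_exp}
\end{equation}
The polynomials satisfy, for all $m \in \mathbb{R}$,
\begin{equation}
\deg Q \geq \deg R_{D} \geq \deg R \quad \mbox{for } R \in \{ Q_{1},Q_{2},R_{0},\ldots,R_{D-1} \}, \qquad Q(im)R_{D}(im) \neq 0. \label{hyp_deg}
\end{equation}
The data are given by holomorphic maps $C_{0,n},F_{n} : D(0,\epsilon_{0}) \to E$ and constants $K_{0},T_{0}>0$ with
\begin{equation}
\begin{gathered}
c_{0} = \sum_{n \geq 0}\mathcal{F}^{-1}(C_{0,n}(\epsilon))(z)(\epsilon t)^{n}, \qquad
f = \sum_{n \geq 1}\mathcal{F}^{-1}(F_{n}(\epsilon))(z)(\epsilon t)^{n},\\
\|C_{0,n}(\epsilon)\|_{E} \leq K_{0}T_{0}^{-n}, \qquad \|F_{n}(\epsilon)\|_{E} \leq K_{0}T_{0}^{-n}.
\end{gathered} \label{hyp_data}
\end{equation}
We write $\zeta_{0} = \sup_{|\epsilon|<\epsilon_{0}}\|C_{0,0}(\epsilon)\|_{E}$. Finally, let $P_{m}(\tau) = Q(im)-R_{D}(im)(k\tau^{k})^{N}$. We assume that
there is $M_{1}>0$ with
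\begin{equation}
|\tau-q| \geq M_{1}(1+|\tau|) \quad \mbox{for all } \tau \in \Omega, \mbox{ all } m \in \mathbb{R} \mbox{ and all roots } q \mbox{ of } P_{m}.
\label{hyp_roots}
\end{equation}

Factorizing $P_{m}$, we get $|P_{m}(\tau)| \geq k^{N}M_{1}^{kN}|R_{D}(im)|(1+|\tau|)^{kN}$ on $\Omega \times \mathbb{R}$. If $\deg R \leq \deg R_{D}$, then
$R(im)/R_{D}(im)$ is bounded. For such $R$ and $0 \leq j \leq N$, Proposition \ref{prop_op} iii) therefore shows that
$$ \Pi_{R,j}\,g = \frac{R(im)(k(\epsilon\sigma)^{k})^{j}}{P_{m}(\epsilon\sigma)}\,g $$
defines an operator on $X_{\lambda}$ whose norm is bounded independently of $\lambda$ and $\epsilon_{0}$.

Next we rewrite the equation. For $n \geq 0$ there are constants $a_{n,j}$, with $a_{n,n}=1$, such that
\begin{equation}
t^{(k+1)n}\partial_{t}^{n} = \sum_{j=0}^{n}a_{n,j}\,t^{k(n-j)}\vartheta^{j}. \label{expand}
\end{equation}
This follows by induction from $t^{(k+1)(n+1)}\partial_{t}^{n+1} = (\vartheta-(k+1)nt^{k})\,t^{(k+1)n}\partial_{t}^{n}$ and
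$\vartheta\, t^{i} = t^{i}\vartheta+it^{i+k}$. Apply (\ref{expand}) with $n=\delta_{l}-1$ to $v=\partial_{t}u$. The differential equation in (\ref{main})
becomes
\begin{multline}
\big( Q(\partial_{z})-R_{D}(\partial_{z})(\epsilon^{k}\vartheta)^{N} \big)v
= f + \sum_{(l,j) \in I}a_{\delta_{l}-1,j}\,\epsilon^{\Delta_{l}-kj}\,t^{n_{l,j}}R_{l}(\partial_{z})(\epsilon^{k}\vartheta)^{j}v\\
+ c_{0}R_{0}(\partial_{z})u + (Q_{1}(\partial_{z})u)(Q_{2}(\partial_{z})u), \label{rewritten}
\end{multline}
where $n_{l,j}=d_{l}-(\delta_{l}-1)-kj$ and $I$ is the set of pairs $(l,j) \neq (D,N)$ with $1 \leq l \leq D$, $0 \leq j \leq \delta_{l}-1$.
By (\ref{hyp_exp}),
$$ n_{l,j} \geq 1 \quad \mbox{and} \quad \Delta_{l}-kj \geq 0 \qquad \mbox{for all } (l,j) \in I. $$

Suppose that $\epsilon_{0}\lambda \leq T_{0}/2$. Since $\|e_{n}\|_{\lambda}=\lambda^{n}$, the series
$\psi = \sum_{n \geq 1}\epsilon^{n}F_{n}e_{n}$ and $\chi = \sum_{n \geq 0}\epsilon^{n}C_{0,n}e_{n+1}$ converge in $X_{\lambda}$, and
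\begin{equation}
\|\psi\|_{\lambda} \leq \frac{2K_{0}\epsilon_{0}\lambda}{T_{0}}, \qquad
\|\chi\|_{\lambda} \leq \lambda\Big( \zeta_{0}+\frac{2K_{0}\epsilon_{0}\lambda}{T_{0}} \Big), \qquad
\mathcal{L}_{p}\psi = f, \qquad \mathcal{L}_{p}\chi = tc_{0}. \label{data_borel}
\end{equation}
The convolution equation which corresponds to (\ref{rewritten}) is $g=\mathcal{H}(g)$, where
\begin{multline}
\mathcal{H}(g) = \psi + \sum_{(l,j) \in I}a_{\delta_{l}-1,j}\,\epsilon^{\Delta_{l}-kj}\,e_{n_{l,j}} \star \Pi_{R_{l},j}\,g\\
+ \chi \star A\Pi_{R_{0},0}\,g + (J\Pi_{Q_{1},0}\,g) \star (J\Pi_{Q_{2},0}\,g). \label{conv}
\end{multline}

\begin{prop} \label{prop_fix} The map $\mathcal{H}$ has a fixed point in $X_{\lambda}$ for every small enough $\lambda>0$. If $\Delta_{l}>k(\delta_{l}-1)$ for
$1 \leq l \leq D-1$, the same holds for any prescribed $\lambda>0$, provided that $\epsilon_{0}$ and $\zeta_{0}$ are small enough.
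\end{prop}
\begin{proof} Put $\eta = \|\psi\|_{\lambda}+\|\chi\|_{\lambda}+\sum_{(l,j) \in I}\epsilon_{0}^{\Delta_{l}-kj}\lambda^{n_{l,j}}$. Then
$\|\mathcal{H}(0)\|_{\lambda} \leq \eta$. The last term of (\ref{conv}) is quadratic in $g$ and the others are affine. So Proposition \ref{prop_op} provides a
constant $B$, independent of $\lambda$, $\epsilon_{0}$ and $\zeta_{0}$, such that
$$ \|\mathcal{H}(g_{1})-\mathcal{H}(g_{2})\|_{\lambda} \leq
B\big( \eta+\lambda^{2}(\|g_{1}\|_{\lambda}+\|g_{2}\|_{\lambda}) \big)\|g_{1}-g_{2}\|_{\lambda}. $$
If $B\eta(1+4\lambda^{2}) \leq 1/2$, then $\mathcal{H}$ is $1/2$-Lipschitz on the closed ball $\|g\|_{\lambda} \leq 2\eta$. It therefore maps this ball into
itself and has a fixed point there. By (\ref{data_borel}) and $n_{l,j} \geq 1$, we have $\eta=O(\lambda)$ as $\lambda \to 0$, which proves the first claim. Under
the strict inequalities, $\Delta_{l}-kj \geq 1$ on $I$. Then $\eta=O(\epsilon_{0}+\zeta_{0})$ for fixed $\lambda$, which proves the second.
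\end{proof}

\section{Analytic solutions of the Cauchy problem}

\begin{theo} \label{theo1} Let $\{ \mathcal{E}_{p} \}$ be a good covering with associated sectors $\mathcal{T}$ and $S_{p}$, and assume
(\ref{hyp_exp})--(\ref{hyp_roots}). Then there is $h'>0$ such that, for every $p$, the problem (\ref{main}) has a bounded holomorphic solution $u_{p}$ on
$\mathcal{T}' \times H_{\beta} \times \mathcal{E}_{p}$, where $\mathcal{T}'=\mathcal{T} \cap D(0,h')$. The initial condition holds in the sense that $u_{p} \to 0$
uniformly as $t \to 0$. Moreover,
\begin{equation}
u_{p}(t,z,\epsilon) = \frac{k}{(2\pi)^{1/2}}\int_{\mathbb{R}}\int_{L_{p}}\omega(\tau,m,\epsilon)\,e^{-(\frac{\tau}{\epsilon t})^{k}}e^{izm}\frac{d\tau}{\tau}\,dm
\label{repres}
\end{equation}
along a halfline $L_{p}$ of $S_{p}$ depending on $\epsilon t$. The function $\omega$ is independent of $p$, continuous in all its variables, holomorphic in
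$(\tau,\epsilon) \in \Omega \times (D(0,\epsilon_{0}) \setminus \{0\})$, and there are constants $\varpi,\nu>0$ with
\begin{equation}
|\omega(\tau,m,\epsilon)| \leq \varpi(1+|m|)^{-\mu}e^{-\beta|m|}\frac{|\tau/\epsilon|}{1+|\tau/\epsilon|^{2k}}\exp(\nu|\tau/\epsilon|^{k}). \label{omega_bound}
\end{equation}
If $\Delta_{l}>k(\delta_{l}-1)$ for $1 \leq l \leq D-1$ and if $\epsilon_{0}$, $\zeta_{0}$ are small enough, one can take $\mathcal{T}'=\mathcal{T}$.
\end{theo}
\begin{proof} Let $g \in X_{\lambda}$ be a fixed point given by Proposition \ref{prop_fix}, and define $h'$ by (\ref{def_h}). For the last assertion, prescribe
$\lambda$ so large that $\mathcal{T} \subset D(0,h')$. Set
$$ w = \Pi_{1,0}\,g = \frac{g}{P_{m}(\epsilon\sigma)}, \qquad \Phi = Jw \in X_{\lambda}, \qquad v_{p} = \mathcal{L}_{p}w, \qquad u_{p} = \mathcal{L}_{p}\Phi. $$
The functions $u_{p}$ and $v_{p}$ are bounded and holomorphic. By Proposition \ref{prop_L} ii), $u_{p}=\int_{0}^{t}v_{p}\,dt'$, so that
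$\partial_{t}u_{p}=v_{p}$ and $u_{p}=O(t)$ uniformly. Parts iii) and ii) of the same proposition give
\begin{gather*}
\mathcal{L}_{p}g = \big( Q(\partial_{z})-R_{D}(\partial_{z})(\epsilon^{k}\vartheta)^{N} \big)v_{p}, \qquad
\mathcal{L}_{p}(\Pi_{R,j}\,g) = R(\partial_{z})(\epsilon^{k}\vartheta)^{j}v_{p},\\
\mathcal{L}_{p}(J\Pi_{R,0}\,g) = t\,\mathcal{L}_{p}(A\Pi_{R,0}\,g) = R(\partial_{z})u_{p}.
\end{gather*}
Now apply $\mathcal{L}_{p}$ to $g=\mathcal{H}(g)$. By these identities, (\ref{data_borel}) and Proposition \ref{prop_L} i), each term of (\ref{conv}) turns into the
corresponding term of (\ref{rewritten}). Hence $u_{p}$ solves (\ref{main}).

Finally, put $\omega(\tau,m,\epsilon)=\Phi(\tau/\epsilon,\epsilon)(m)$. Then (\ref{repres}) is (\ref{def_L}) after the substitution $\tau=\epsilon\sigma$, and
(\ref{omega_bound}) is (\ref{pointwise}) for $\Phi$.
\end{proof}

\noindent {\bf Remark:} The hypotheses of \cite[Theorem 1]{lama} imply ours. In place of $\Delta_{l} \geq k(\delta_{l}-1)$, that theorem requires, for $l<D$,
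$$ \delta_{D} \geq \delta_{l}+\frac{2}{k}, \qquad \Delta_{l}-d_{l}+\delta_{l}+k(\delta_{l}-\delta_{D})+d_{l,k} \geq 0, $$
where $d_{l,k}=d_{l}-(k+1)(\delta_{l}-1)$. The second inequality simplifies to $\Delta_{l} \geq k(\delta_{D}-1)-1$. Together with the first, it gives
$\Delta_{l} \geq k(\delta_{l}-1)+1$, which is the strict form of our condition. The remaining conditions in (\ref{hyp_exp})--(\ref{hyp_data}) are assumed in
\cite{lama} as well. Condition (\ref{hyp_roots}) is item 1) of Definition 5 there, and (\ref{assoc}) is item 3), with the aperture $\theta$ as prescribed in
Proposition 10 of that paper. We have not needed item 2), nor the lower bound on $\mu$ by the degrees of $Q_{1},Q_{2}$, nor the largeness of $|Q(im)/R_{D}(im)|$.
Smallness of $\epsilon_{0}$ and $\zeta_{0}$ serves only to obtain $\mathcal{T}'=\mathcal{T}$. The flatness estimate of \cite[Theorem 1]{lama} is (\ref{flat}) below.

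\section{$k$-Summability of the formal solution in the complex parameter}

\subsection{$k$-Sums and a Taylor estimate}

Let $\mathbb{F}$ be a Banach space and $\mathcal{E}$ a sector of opening larger than $\pi/k$. A holomorphic function $G : \mathcal{E} \to \mathbb{F}$ is the
$k$-sum on $\mathcal{E}$ of a series $\sum G_{j}\epsilon^{j} \in \mathbb{F}[[\epsilon]]$ if, on each proper subsector, there are $C,K>0$ such that
$\|G(\epsilon)-\sum_{j<n}G_{j}\epsilon^{j}\|_{\mathbb{F}} \leq CK^{n}\Gamma(1+n/k)|\epsilon|^{n}$ for all $n$. This is the property established in
\cite[Theorem 2]{lama}. It is classical that a series has such a sum if and only if it is Borel-Laplace summable of order $k$ in the bisecting direction, and that
the two sums coincide (see \cite{ba} or \cite[Section 2]{carmo}).

The point of the next lemma is that the bound on the remainder also holds outside the disc of convergence.

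\begin{lemma} \label{lem_taylor} Let $U \subset \mathbb{C}$ contain $D(0,R)$. Let $Y : U \to E$ be bounded in norm by $M$ on $U$ and holomorphic on $D(0,R)$, with
Taylor coefficients $Y_{j}$ at $0$. Then, for all $n \geq 0$ and $\epsilon \in U$,
$$ \|Y_{n}\|_{E} \leq MR^{-n}, \qquad \Big\| Y(\epsilon)-\sum_{j<n}Y_{j}\epsilon^{j} \Big\|_{E} \leq 3M\Big( \frac{2|\epsilon|}{R} \Big)^{n}. $$
\end{lemma}
\begin{proof} The first bound is Cauchy's estimate. With $x=2|\epsilon|/R$, it gives $\|Y_{j}\epsilon^{j}\|_{E} \leq M2^{-j}x^{j}$. If $x \leq 1$, the remainder is the
tail of the Taylor series and is at most $2Mx^{n}$. If $x>1$, it is at most $M+Mx^{n}\sum_{j<n}2^{-j} \leq 3Mx^{n}$.
\end{proof}

\subsection{The common asymptotic expansion of the solutions}

From now on, $\mathbb{F}$ is the space of bounded holomorphic functions on $\mathcal{T}' \times H_{\beta}$ with the supremum norm. Since $u_{p}$ is bounded and
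holomorphic, Cauchy's estimates show that it is a holomorphic map from $\mathcal{E}_{p}$ into $\mathbb{F}$.

\begin{theo} \label{theo2} Under the hypotheses of Theorem \ref{theo1}, the equation (\ref{main}) has a formal solution
$\hat{u} = \sum_{n \geq 0}h_{n}(t,z)\epsilon^{n}/n! \in \mathbb{F}[[\epsilon]]$ whose $k$-sum on $\mathcal{E}_{p}$ is $u_{p}$, for every $p$. More precisely, there are
$C,K>0$ such that
\begin{equation}
\Big\| u_{p}(\cdot,\cdot,\epsilon)-\sum_{j<n}h_{j}\frac{\epsilon^{j}}{j!} \Big\|_{\mathbb{F}} \leq CK^{n}\,\Gamma\Big(1+\frac{n}{k}\Big)|\epsilon|^{n} \label{gevrey}
\end{equation}
for all $p$, all $n \geq 0$ and all $\epsilon \in \mathcal{E}_{p}$. For $\epsilon \in \mathcal{E}_{p} \cap \mathcal{E}_{p+1}$, we also have
\begin{equation}
\|u_{p+1}(\cdot,\cdot,\epsilon)-u_{p}(\cdot,\cdot,\epsilon)\|_{\mathbb{F}} \leq 4C\exp\Big( -\frac{1}{2K^{k}|\epsilon|^{k}} \Big). \label{flat}
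\end{equation}
\end{theo}
\begin{proof} Recall that $u_{p}=\mathcal{L}_{p}\Phi$ with $\Phi \in X_{\lambda}$ independent of $p$. Since $W$ is open and contains $\mathbb{C} \times \{0\}$, the
functions $\Phi_{n}(\sigma)=\partial_{\epsilon}^{n}\Phi(\sigma,0)/n!$ are entire. Fix $\sigma \neq 0$ and apply Lemma \ref{lem_taylor} to $Y=\Phi(\sigma,\cdot)$, with
$$ U = \{ \epsilon : (\sigma,\epsilon) \in W \}, \qquad R = \min(\epsilon_{0},\rho/|\sigma|), \qquad M = M_{\Phi}(|\sigma|) \leq \varpi|\sigma|e^{\nu|\sigma|^{k}}. $$
We have $2/R \leq br$, where $b=2\max(1/\epsilon_{0},1/\rho)$ and $r=\max(1,|\sigma|)$. The inequality
$x^{n/k}e^{-x} \leq \int_{x}^{\infty}s^{n/k}e^{-s}ds \leq \Gamma(1+n/k)$ at $x=\nu r^{k} \leq \nu+\nu|\sigma|^{k}$ then gives
$$ (2/R)^{n} \leq e^{\nu}K^{n}\,\Gamma(1+n/k)\,e^{\nu|\sigma|^{k}}, \qquad K=b\nu^{-1/k}. $$
Put $\Lambda_{n}(\sigma) = 3\varpi e^{\nu}K^{n}\Gamma(1+n/k)\,|\sigma|\,e^{2\nu|\sigma|^{k}}$. The lemma now yields, for all $n \geq 0$ and $(\sigma,\epsilon) \in W$,
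\begin{equation}
\|\Phi_{n}(\sigma)\|_{E} \leq \Lambda_{n}(\sigma), \qquad
\Big\| \Phi(\sigma,\epsilon)-\sum_{j<n}\Phi_{j}(\sigma)\epsilon^{j} \Big\|_{E} \leq \Lambda_{n}(\sigma)|\epsilon|^{n}. \label{remainder}
\end{equation}
The first of these bounds holds for every $\sigma \in \mathbb{C}$. In view of (\ref{kernel}), the formula
$$ \frac{h_{n}(t,z)}{n!} = k\int_{\mathbb{R}_{+}t}\mathcal{F}^{-1}(\Phi_{n}(\sigma))(z)\,e^{-(\sigma/t)^{k}}\frac{d\sigma}{\sigma} $$
therefore defines an element $h_{n}$ of $\mathbb{F}$, which does not depend on $p$. As $\Phi_{n}$ is entire, Cauchy's theorem allows us to replace
$\mathbb{R}_{+}t$ by the halfline $L$ of (\ref{def_L}). Thus $u_{p}-\sum_{j<n}h_{j}\epsilon^{j}/j!$ is the integral (\ref{def_L}) of the remainder in
(\ref{remainder}). By (\ref{kernel}), its modulus is at most a fixed constant times
$$ K^{n}\,\Gamma(1+n/k)\,|\epsilon|^{n}\int_{0}^{\infty}e^{-\nu s^{k}}ds. $$
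This proves (\ref{gevrey}).

By (\ref{gevrey}) and Cauchy's estimates in $(t,z)$, every derivative of $u_{p}$ in $(t,z)$ has, at each point of $\mathcal{T}' \times H_{\beta}$, the asymptotic
expansion in $\epsilon$ obtained by differentiating $\hat{u}$ term by term. The functions $c_{0}$ and $f$ are holomorphic at $\epsilon=0$. Asymptotic expansions are
unique and are compatible with sums and products. Since $u_{p}$ solves (\ref{main}), so does $\hat{u}$ as a formal series. Also $h_{n} \to 0$ as $t \to 0$, by
(\ref{remainder}) and dominated convergence after the substitution $\sigma=t\xi$.

Finally, let $\Theta$ be the left side of (\ref{flat}) and $x=(K|\epsilon|)^{k}$. Using (\ref{gevrey}) for $p$ and $p+1$ with $n=kj$, we get
$\Theta \leq 2C\,j!\,x^{j}$ for all $j \geq 0$. Hence
$$ \Theta\, e^{1/(2x)} = \sum_{j \geq 0}\frac{\Theta}{j!\,(2x)^{j}} \leq 2C\sum_{j \geq 0}2^{-j} = 4C, $$
which is (\ref{flat}).
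\end{proof}

\end{document}
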